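# Convex Drawings of Outerplanar Graphs with Optimal Area

Claude

*Autonomous unpublished manuscript*

**Abstract**

A grid drawing of an outerplane graph is *convex* if every inner face is a convex polygon, and *strictly convex* if, in addition, no inner face has a straight angle. We determine the worst-case area of both kinds of drawings. Every outerplane graph with $n$ vertices whose inner faces have at most $k$ edges has a strictly convex drawing on an $O(k\sqrt n)\times O(k\sqrt n)$ grid. This matches the known $\Omega(nk^2)$ lower bound for every $k$; the previous upper bound was $O(n^3)$. As a consequence, outer-1-planar graphs have straight-line drawings of linear area, improving on a quadratic bound. The construction adapts a recursion that was devised for treemaps of bounded aspect ratio. We also show that convex drawings can require area $\Omega(n^{3/2})$, so the known upper bound for them is optimal.

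## 1. Introduction

The area needed to draw a planar graph with straight edges and integer vertex coordinates is one of the basic quantities in graph drawing [9]. Outerplanar graphs are a natural test case, since their inner faces are arranged in a tree. If the shape of the faces does not matter, one can triangulate the graph and obtain area $n2^{O(\sqrt{\log n})}$ with the algorithm of Frati, Patrignani, and Roselli [10]. However, deleting the added edges leaves faces with reflex corners, which are hard to recognize in a picture.

Much less is known when the inner faces must be convex. A result of Kant [15] gives area $O(n^2)$. Bekos, Da Lozzo, Frati, Liotta, and Symvonis [3] improved this to $O(n^{3/2})$. They also studied strictly convex drawings of graphs whose inner faces have at most $k$ edges. A strictly convex lattice $k$-gon has area $\Omega(k^3)$ [1], which gives a lower bound of $\Omega(nk^2)$. They matched this bound when the inner faces form a path. For general outerplane graphs they report no bound below $O(n^3)$, which one gets by placing all vertices in convex position [13].

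Their paper ends with several questions. What is the area of strictly convex drawings, between $\Omega(nk^2)$ and $O(n^3)$? Can one improve the area of straight-line drawings of outer-1-planar graphs in this way? (The known bound is $O(n^2)$ [2], and area $O(n\log n)$ has been achieved with bends [6].) And what is the area of convex drawings, between $\Omega(n)$ and $O(n^{3/2})$?

Our approach comes from treemaps. De Berg, Speckmann, and van der Weele [5] obtain treemaps whose aspect ratio does not depend on the depth of the hierarchy. They cut the tree according to weight, rather than level by level, and they keep one *marked node* at a *marked corner* of its container so that the fragments can be joined again. We apply this idea to the tree of inner faces. The containers become ranges of slopes, the marked node becomes a marked edge, and the marked corner becomes an empty corridor in front of that edge. Our fragments cannot simply touch, since they must be joined by convex faces. We therefore set aside a light part of the graph and route it from one corridor to another.

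Several other ingredients have precedents. Garg and Rusu [11] use a distinguished node in a similar way to draw binary trees, and treemaps with slack appear in [4]. Building a convex polygon from short vectors sorted by slope goes back to Jarník [13]. Nested slope ranges are used for monotone drawings of trees [12, 16]. Chan [8] draws trees in narrow sectors and reapplies his algorithm on affine grids inside convex sets, as we do in Section 3.2. Lemma 1 is a standard measure argument from Diophantine approximation.

**Results and organization.** We answer all three questions. In Section 3 we construct strictly convex drawings of area $O(nk^2)$, on a square grid. In Section 4 we deduce that outer-1-planar graphs can be drawn in area $O(n)$. In Section 5 we prove an $\Omega(n^{3/2})$ lower bound for convex drawings. All three bounds are asymptotically tight.

## 2. Preliminaries

An *outerplane* graph is embedded in the plane with all vertices on the outer face. Drawings must preserve this embedding, and "face" always means inner face. Faces have at most $k\ge3$ edges. No hidden constant depends on $k$. We write $\lg t=1+\log_2t$.

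**Pieces.** A *piece* $P$ is a biconnected outerplane graph with an outer edge chosen as its *root*, or a single edge (the *empty* piece). Its *size* $|P|$ is its number of vertices minus two. Thus a face with $j$ edges contributes $j-2$ to the size; we call this its *weight*. On each non-root edge of the face at the root there *hangs* a smaller, possibly empty, piece. A *marked* piece also has a marked outer edge, which differs from the root unless the piece is empty. Until Section 4, a *drawing* of a piece is a strictly convex grid drawing, and as a point set it includes its faces.

**Regions.** We call the $y$-coordinate *depth*. The *slope* of a vector $(x,y)$ with $y>0$ is $x/y$. For a closed interval $I\subseteq[0,1]$ let
$$\mathrm{cone}(I)=\{(\theta y,y):\theta\in I,\ y\ge0\},$$
and let $\Delta(I,h)$ be the part of this cone with $y\le h$. Put $\xi_\theta(x,y)=x-\theta y$.

A pair of points $(a,b)$ is *$I$-ordered* if $\xi_\theta(b-a)>0$ for all $\theta\in I$. Its *region* is the Minkowski sum $R(a,b,I)=ab+\mathrm{cone}(I)$. A drawing *fits* this region if its root is $ab$ and everything else lies in the interior of the region.

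**Good slopes.** Let $N\ge1$ be a parameter. For $m>0$ consider the norm
$$\|(x,y)\|_{\theta,m}=\max\left(|y|\sqrt{m/N},\ |x-\theta y|\sqrt{N/m}\right).$$
A slope $\theta\in[0,1]$ is *good* if, for every integer $j\ge0$ and every $m\in\{2^j,k2^j\}$ with $m\le N$, all nonzero integer vectors have norm at least $1/(4j+4)$. The *mass* $\mu(I)$ is $N$ times the measure of the good slopes in $I$.

**Lemma 1.** *We have $\mu([0,1])\ge N/2$. If $\theta$ is good and $1\le m\le N$, there are two independent integer vectors of $\|\cdot\|_{\theta,m}$-norm at most $6\lg m$. If $m\ge k$, the same holds with the bound $6\lg(m/k)$.*

PROOF. Fix $j$ and $m$ as in the definition and let $\lambda=1/(4j+4)$. A violating vector has $y\ne0$, so we may assume $1\le y<\lambda\sqrt{N/m}$. Each such $y$ excludes slopes of measure at most $2\lambda\sqrt{m/N}$. The total excluded measure is therefore at most $2\sum_j2/(4j+4)^2=\pi^2/24<1/2$.

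The unit ball of the norm has area 4. By Minkowski's second theorem [7], the product of its two successive minima is at most 1. For good $\theta$ the second minimum is thus at most $4j+4$. Rounding an arbitrary $m$ down to the form $2^j$ or $k2^j$ changes the norm by a factor of at most $\sqrt2$. □

Our unit of depth is $U=144\sqrt N$.

**Lemma 2.** *Let $\mu(I)\ge m\ge1$. Then $I$ contains a good slope at distance at least $m/(3N)$ from both its ends. Moreover, some integer vector of depth at most $Um^{-1/3}$ has its slope in the interior of $I$.*

PROOF. The slopes that are too close to an end have mass at most $2m/3$, so the good slope $\theta$ exists. By Lemma 1, every point is within distance $\rho=6\lg m$ of an integer point in the norm $\|\cdot\|_{\theta,m}$. Apply this to the vector of slope $\theta$ and depth $5\rho\sqrt{N/m}$. We obtain an integer vector of depth between $4\rho\sqrt{N/m}$ and $6\rho\sqrt{N/m}$, whose slope is within $m/(4N)$ of $\theta$. Finally, $\lg m\le4m^{1/6}$. □

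If the corners of a convex polygon $Q$ lie on the boundary of a convex set $K$, then the part of $K$ beyond a side of $Q$ is called a *cap*.

**Lemma 3.** *Different caps have disjoint interiors. Suppose that $Q$ is strictly convex, and that strictly convex polygons are attached to some of its sides, each lying in the interior of its cap apart from that side. Then the union is a strictly convex polygon.*

PROOF. If a point $z\in K$ were strictly beyond two sides, some corner of $Q$ would be interior to $\mathrm{conv}(Q\cup\{z\})\subseteq K$. This proves the first claim, so the union is a simple polygon. Only the angles at corners of $Q$ can change. At such a corner the union lies on one side of a supporting line of $K$, and any new edge leaves that line. Hence the angle is less than $\pi$. □

## 3. Strictly Convex Drawings

We describe a recursive construction that draws a piece in a region. The *rank* of $P$ is $r=|P|/k$ if $P$ is unmarked and $r=\frac32|P|/k$ if it is marked. Let
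$$\varphi(r)=2-\max(1,r)^{-1/20}.$$
This function takes values in $[1,2)$. Its slow growth provides the slack for each step, in mass as well as in depth.

**Proposition 4.** *There is an absolute constant $\Lambda$ with the following property, for every $N$. Let $P$ be a piece of rank $r$, let $(a,b)$ be an $I$-ordered pair of grid points, and let $\sigma\ge0$, with $\sigma=0$ if $P$ is unmarked. If*
$$\mu(I)\ge1200\,|P|\,\varphi(r)+\sigma,$$
*then $P$ has a drawing such that*

(i) *the drawing fits $R(a,b,I)$;*

(ii) *it is contained in $ab+\Delta(I,\Lambda kU\varphi(r))$;*

(iii) *if $P$ has marked edge $cd$, where $c$ comes first on the outer path from $a$ to $b$, then $(c,d)$ is $J$-ordered for some $J\subseteq I$ with $\mu(J)\ge\sigma$, and the interior of $R(c,d,J)$ misses the drawing.*

We call $R(c,d,J)$ the *corridor* of the marked edge. The proof is by induction on $|P|$ and takes up the rest of this section.

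### 3.1. Drawing faces in a region

We split $I$ from left to right into closed subintervals, which are assigned alternately to edges and to vertices. The interval of a vertex is its *buffer* and has mass at least 1. For a buffer of mass $m$, Lemma 2 supplies a vector of depth at most $Um^{-1/3}$.

**Lemma 5 (arc step).** *Let $I$ be split into $I_1,B_1,I_2,\dots,B_{\ell-1},I_\ell$, and let $v_i$ be the vector of buffer $B_i$. Suppose that $(a,b)$ is $I$-ordered and $\ell\ge2$, or that $a=b$ and $\ell\ge3$. Put $z_0=a$, $z_i=z_{i-1}+v_i$ for $0<i<\ell$, and $z_\ell=b$.*

*Then $z_0\dots z_\ell$ is a strictly convex polygon, which lies in the interior of $ab+\mathrm{cone}(I)$ apart from $ab$. Each pair $(z_{i-1},z_i)$ is $I_i$-ordered. The regions $R_i=R(z_{i-1},z_i,I_i)$ lie in $ab+\mathrm{cone}(I)$. The line $z_{i-1}z_i$ separates $R_i$ from the polygon and from all later regions.*

PROOF. The containments are immediate. Let $\theta_i$ be the slope of $v_i$. For $i<\ell$ and $\theta\in I_i$ we have $\xi_\theta(v_i)>0$. For $\theta\in I$ with $\theta\ge\theta_{\ell-1}$ we have
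$$\xi_\theta(b-z_{\ell-1})=\xi_\theta(b-a)-\sum_i\xi_\theta(v_i)>0.$$
So all pairs are ordered.

Since the slopes $\theta_i$ increase, $\xi_{\theta_i}(z-z_i)>0$ for every vertex $z$ other than $z_{i-1}$ and $z_i$. If $a\neq b$, all new vertices also lie strictly on one side of $ab$. Hence all edges but the last are edges of the convex hull, with no further vertex on their lines. It follows that the polygon is strictly convex.

The function $\xi_{\theta_i}$ is nonpositive on $\mathrm{cone}(I_i)$ and nonnegative on the later cones, which gives the separation for $i<\ell$. For $i=\ell$, the displayed inequality shows that $v_{\ell-1}$ and $\mathrm{cone}(I_\ell)$ point to the same side of the last edge. The vertex $z_{\ell-2}=z_{\ell-1}-v_{\ell-1}$ lies on the other side. □

Many faces around one vertex would use too much depth if they were drawn one after the other. We draw them simultaneously.

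**Lemma 6 (fan step).** *Let $I$ be split into $I_0,B_1,I_1,\dots,B_q,I_q$, and let $v_i$ be the vector of $B_i$. Suppose that $(a,b)$ is $I$-ordered or $a=b$, and let $p\in\{a,b\}$. Put $w_0=a$, $w_i=p+v_i$ for $1\le i\le q$, and $w_{q+1}=b$. The rays $pw_1,\dots,pw_q$ cut $ab+\mathrm{cone}(I)$ into convex cells $K_0,\dots,K_q$.*

*Then $(w_i,w_{i+1})$ is $I_i$-ordered and its region lies in $K_i$. If $p\notin\{w_i,w_{i+1}\}$, then the triangle $pw_iw_{i+1}$ has its corners on $\partial K_i$, and the line $w_iw_{i+1}$ separates it from that region.*

PROOF. Let $\theta_i$ be the slope of $v_i$. For $0<i<q$ and $\theta\in[\theta_i,\theta_{i+1}]$ we have $\xi_\theta(v_{i+1}-v_i)>0$. For $\theta\in I$ with $\theta\le\theta_1$ we have $\xi_\theta(w_1-a)=\xi_\theta(v_1)+\xi_\theta(p-a)\ge0$, with equality only if $p=a$ and $\theta=\theta_1$. The last pair is symmetric.

The containments follow from the order of the slopes. If $p$ is not an end of $w_iw_{i+1}$, the same inequalities show that the vector from $p$ to a new end of this segment points to the same side of it as $\mathrm{cone}(I_i)$. So $p$ lies on the other side. □

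**Strips and links.** The faces between the root $ab$ and the marked edge $cd$ form the *strip* of a marked piece. The root, the marked edge, and the edges shared by consecutive faces of the strip are its *rungs*. The strip is bounded by the *$a$-path* from $a$ to $c$ and the *$b$-path* from $b$ to $d$. Every rung has one end on each path, called its *$a$-end* and its *$b$-end*.

Starting at the root, we cut the strip into *links*. A link runs from its *entry* rung to the first rung that shares no vertex with the entry rung. This is its *exit* rung, and the link is then *complete*. The last link ends at the marked edge and may be incomplete. Since the ends of the rungs advance monotonically along the two paths, all inner rungs of a link contain the same end $p$ of its entry rung.

**Lemma 7.** *Let the entry rung of a link be an $I$-ordered pair $(a,b)$. Split $I$ among the other outer edges and vertices of the link, in their order from $a$ to $b$. Then the link has a drawing that fits $R(a,b,I)$, with the following properties.*

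(a) *Each of these edges is ordered for its interval. Their regions lie in $R(a,b,I)$, and their interiors miss each other and the link.*

(b) *Every vertex of a face $f$ is obtained from $a$ or $b$ by adding at most $k$ vectors, all from buffers of vertices of $f$.*

(c) *If the link is complete, both ends of its exit rung are obtained from the same one of $a$ and $b$.*

PROOF. Draw the inner rungs by a fan step at $p$. Every face except the last consists of $p$ and a path from some $w_i$ to $w_{i+1}$. If this path has more than one edge, draw it by an arc step. The face is strictly convex by Lemma 3, applied in $K_i$. Draw the last face by an arc step on the last inner rung, or on $ab$ if there is no inner rung.

This gives (a) and (b). For (c), if there is an inner rung, then all vertices of the last face are obtained from $p$. Otherwise all its new vertices are obtained from $a$. □

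### 3.2. Drawing with room to spare

In this subsection we fix $s\ge k$ and assume that Proposition 4 holds, with some $\Lambda\ge1$, for all pieces of size at most $s$. We show that a link of size at most $s$ can be drawn between two prescribed rungs if there is enough space. Put
$$D=\Lambda k\sqrt s\,\lg(s/k).$$
The constants $c_1,c_2,c_3$ below are absolute. In particular, they do not depend on $\Lambda$.

**Lemma 8.** *Let $p$ be a grid point and let $u,v$ be independent integer vectors. Each of the following graphs can be drawn in $p+\mathrm{conv}\{0,c_1Du,c_1Dv\}$, provided it has at most $s+2$ vertices.*

(a) *A path from $p$ with at most $k(\lg(s/k)+2)$ edges, with a piece hanging on each edge. The edge directions lie between $u$ and $v$ and turn strictly towards $v$. Each piece lies on the side of its edge to which $u$ points.*

(b) *Edges $pw_1,\dots,pw_q$, with one face between any two consecutive ones and pieces hanging on the other edges of these faces. The edges $pw_i$ appear in order from $u$ to $v$, and the drawing lies in the angle between the first and the last.*

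PROOF. The linear map that takes $(0,1)$ to $u$ and $(1,1)$ to $v$ maps $\mathbb Z^2$ into itself. So it suffices to draw in $\Delta([0,1],c_1D)$ with $p=0$. Take $N=5000s$. The available mass $2500s$ suffices for buffers of mass 1 and for all hanging pieces.

For (a), use an arc step with $a=p$ and $b=(1,0)$, and discard its last edge. For (b), use a fan step with $a=b=p$, followed by arc steps. Draw the hanging pieces by Proposition 4. The depth is at most $k(\lg(s/k)+2)U+2\Lambda kU=O(D)$. □

A compact convex set $K$ has *room* $T$ if it contains a translate of $\{\alpha u+\beta v:0\le\alpha,\beta\le T\}$ for some independent integer vectors $u,v$. By John's theorem [14], after an affine map $K$ contains a unit disk and is contained in the concentric disk of radius 2. We call this *normalizing* $K$.

After normalizing, $u$ and $v$ have length at most $4/T$, so every disk of radius $4/T$ contains a point of $\mathbb Zu+\mathbb Zv$. Consequently, every angle of constant size contains two independent integer vectors of length $O(1/T)$. Also, every disk of radius $1/4$ has room $T/16$.

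**Lemma 9.** *Let $K$ have room $c_2D$, and let $ab\subseteq\partial K$ be a segment between grid points. Every piece of size at most $s$ has a drawing with root $ab$ that otherwise lies in the interior of $K$.*

PROOF. Walk from the root into the piece, always entering a smallest hanging piece, until an outer edge is reached. The $j$-th face on this walk has weight at most $\min(k,s/2^{j-1})$. The visited faces form a polygon $\Pi$, bounded by $ab$, the final outer edge, a path from $a$, and a path from $b$. The two paths have at most $k(\lg(s/k)+2)$ edges in total. It suffices to draw $\Pi$ strictly convex, with the hanging pieces outside it.

Normalize $K$ so that $ab$ is horizontal, $a$ is left of $b$, and $K$ lies above $ab$. Let $o$ be the center of the disks; its height above $ab$ is at least 1. Let $T_a$ be the triangle with corners $a$, $o-(\frac34,0)$, $o-(\frac14,0)$, and let $T_b$ have corners $b$, $o+(\frac14,0)$, $o+(\frac34,0)$. Apart from $a$ and $b$, both triangles lie in the interior of $K$. At every height, $T_a$ is strictly left of $T_b$. Their angles at $a$ and $b$ are bounded below by a constant.

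If $c_2$ is large enough, Lemma 8(a) draws the path from $a$ and its pieces inside $T_a$, turning right, with the pieces on the left. Draw the path from $b$ symmetrically in $T_b$.

Consider the line through an edge of the first path. Above the edge it stays in $T_a$ up to the height of $o$. Below the edge it lies weakly left of the path. Hence $T_b$ is strictly on its right, as are the other vertices of the first path. The symmetric statement holds for the second path. Therefore $\Pi$ is strictly convex, and the hanging pieces lie outside it. □

Lemma 9 also draws a path along a face, together with its hanging pieces: if the path has several edges, we add a temporary root between its ends. With Lemma 3 we obtain the following rule.

**(∗)** Suppose that three or more vertices of a face are placed at grid points on the boundary of a convex cell, in strictly convex position and in the correct order. Suppose that each path between consecutive placed vertices either is a rung or has a cap of room $c_2D$. Then the face and its hanging pieces, if of total size at most $s$, can be drawn in the cell. Everything except the placed vertices and the rungs lies in the interior of the cell.

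**Lemma 10.** *Let $abb'a'$ be a strictly convex grid quadrilateral, and let $C$ be a compact convex set with $ab,a'b'\subseteq\partial C$. Suppose that the caps beyond $aa'$ and $bb'$ have room $c_3D$. Then every complete link that has size at most $s$, including its hanging pieces, can be drawn with entry rung $ab$, exit rung $a'b'$, and everything else in the interior of $C$.*

PROOF. If the link is a single face, apply (∗). Otherwise assume by symmetry that the inner rungs contain $a$. Cut $C$ along $ab'$ into a cell $K$ containing $b$ and a cell $K'$ containing $a'$. If $ab'$ is a rung, draw the last face in $K'$ by (∗). If it is the only inner rung, also draw the first face in $K$ by (∗), and we are done.

Otherwise let $aw_1,\dots,aw_q$ be the inner rungs other than $ab'$. Normalize $K$, which has room $c_3D$. By Lemma 8(b), for large $c_3$ we can draw these rungs and everything between them within distance $1/8$ of $a$. We use directions that hit the central disk of radius $1/4$, and we put $w_1$ on the side of $b$.

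Two faces remain. The first has placed vertices $a,b,w_1$, and its cell is the part of $K$ on $b$'s side of the line $aw_1$. This cell contains a disk of radius $3/8$. The triangle $abw_1$ lies within $1/8$ of the supporting line $ab$. So the concentric disk of radius $1/4$ lies in the cap beyond $bw_1$. This cap has room $c_3D/16\ge c_2D$, and (∗) applies.

The other face follows the rung $aw_q$. If $ab'$ is a rung, the face has placed vertices $a,w_q,b'$, and its cell is the part of $K$ on the far side of the line $aw_q$. If not, it has placed vertices $a,w_q,b',a'$, and its cell is the part of $C$ on that side. These four points are in strictly convex position, since $w_q$ is interior to $K$ and the lines $ab$ and $a'b'$ support $C$. In both cases the cap beyond $w_qb'$ contains a disk of radius $1/4$, by the same argument with the line $ab'$. In the second case the cap beyond $aa'$ is that of $C$. So (∗) applies again. □

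### 3.3. The recursion

We now prove Proposition 4. Let $\nu=|P|/k$. We use a large absolute constant $\nu_0\ge2$, which is fixed in Section 3.4, and we set $\Lambda=\max(\nu_0,1600)$.

If $\nu<\nu_0$, we draw all faces by arc steps. Every new vertex gets a buffer of mass 1, and the marked edge gets an interval of mass $\sigma$. The depth is at most $|P|U\le\Lambda kU$, so (i)–(iii) hold. From now on assume $\nu\ge\nu_0$.

**Cutting the piece.** If $P$ is unmarked, we choose a marked edge by walking from the root, always into a largest hanging piece. Then every piece that hangs off the strip has size at most $|P|/2$. We keep the rank of $P$ unchanged.

Let $F_1,\dots,F_t$ be the links. A link is *light* if its size, including the pieces hanging off the strip along it, is less than $s=k\nu^{4/5}$. At most $\nu^{1/5}$ links are not light. We distinguish two cases.

**Case (a): there is no $i\ge1$ with $i+4\le t$ such that $F_{i+1},F_{i+2},F_{i+3}$ are light.** Put $i=t$. The *skeleton* consists of all faces of the strip. The *children* are the unmarked pieces hanging off the strip, and the marked edge, which we regard as an empty marked piece.

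**Case (b): there is such an $i$.** Take the smallest one. Among the faces of the strip after $F_{i+3}$, choose a weighted median $f^*$, counting each face together with its hanging pieces. This yields two marked pieces of size at most $|P|/2$:

- $Q^-$ lies between $F_{i+3}$ and $f^*$. It is rooted at the entry rung of $f^*$, and its marked edge is the exit rung of $F_{i+3}$.
- $Q^+$ lies after $f^*$. It is rooted at the exit rung of $f^*$, and it has the marked edge of $P$.

The *skeleton* consists of $f^*$ and the faces of $F_1,\dots,F_i$. The *children* are $Q^-$, $Q^+$, and the unmarked pieces that hang off the strip at skeleton faces. The three light links are set aside until Section 3.4.

In both cases, considering the disjoint triples $F_2F_3F_4,\ F_5F_6F_7,\dots$ shows that
$$i\le3\nu^{1/5}+4\le7\nu^{1/5}.$$

Let the children be $P_j$, with ranks $r_j$, and put $\nu_j=\max(1,|P_j|/k)$. Each child is smaller than $P$. If $P$ is unmarked, all children have size at most $|P|/2$; if $P$ is marked, the marked children do. Either way $r_j\le\frac34r$. Since $(1-(3/4)^{1/20})(2/3)^{1/20}>1/100$, we obtain
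$$\varphi(r)-\varphi(r_j)\ge\nu_j^{-1/20}/100.\tag{1}$$

**Distributing the mass.** Put $\sigma_0=k\nu^{19/20}$. Child $P_j$ gets an interval of mass $1200|P_j|\varphi(r_j)$. We add $\sigma$ for the child that has the marked edge of $P$, and $\sigma_0$ for $Q^-$. In Case (b) we reserve one further interval $J_1$ of mass $\sigma_0$.

The *load* of a skeleton face is the sum of $\nu_j^{3/4}$ over the children with $|P_j|\ge k$ that are rooted on its edges. We add $\nu^{3/4}$ if the face is the last one of its link among $F_1,\dots,F_i$. Each skeleton vertex other than $a$ and $b$ gets a buffer of mass 1 plus the loads of the skeleton faces containing it.

To see that $I$ has enough mass, let
$$n^*=|P|-\sum_j|P_j|,\qquad S=n^*+\sum_j|P_j|\nu_j^{-1/20}.$$
Since $\nu_j\le\nu$, we have $S\ge\sigma_0$. There are at most $3n^*$ buffers, and each face has at most $k$ vertices. Hence the buffers and the two extra terms $\sigma_0$ need mass at most
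$$3n^*+\sum_j|P_j|\nu_j^{-1/4}+ki\nu^{3/4}+2\sigma_0\le3S+9\sigma_0\le12S.$$
By (1), the mass left after paying $\sigma$ and the terms $1200|P_j|\varphi(r_j)$ is at least $1200S/100=12S$, as required.

**Drawing the skeleton and the children.** We arrange the intervals in boundary order and apply Lemma 7 to $F_1,\dots,F_i$ in turn. Each exit rung receives the union of the intervals of everything beyond it.

In Case (b), let $(a',b')$ be the exit rung of $F_i$ and let $I'$ be its interval. Let $p$ be the $b$-end of the entry rung of $f^*$. We split $I'$, from left to right, into $J_1$, the buffer of $p$, and an interval $I''$ for the rest of $f^*$ and its children. We place $p$ at $b'$ plus the vector of its buffer. We then draw $f^*$ in $p+\mathrm{cone}(I'')$ by an arc step that starts and ends at $p$ and traverses the entry rung first. Thus $Q^-$ receives the leftmost region of this step.

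In both cases we draw the children in their regions by induction.

By Lemma 7(b), passing from one exit rung to the next adds depth at most $kU\nu^{-1/4}$. So the ends of the root of $P_j$ are obtained from $a$ or $b$ by adding vectors of total depth at most
$$ikU\nu^{-1/4}+kU\nu_j^{-1/4}\le8kU\nu_j^{-1/20}.$$
Put $H=\Lambda kU\varphi(r)$ and $\eta=\Lambda kU\nu^{-1/20}/2000$. By (1) and $\Lambda\ge1600$,
$$8kU\nu_j^{-1/20}+\Lambda kU\varphi(r_j)\le H-\Lambda kU\nu_j^{-1/20}/200\le H-10\eta .$$
Hence everything drawn so far lies in $ab+\Delta(I,H-10\eta)$.

In Case (a) the drawing is complete, and (i)–(iii) hold. In Case (b) we still have to insert the three light links.

### 3.4. Joining the two fragments

By Lemma 7(c) for $F_1$, there is a point $o\in\{a,b\}$ such that $a'$, $b'$, and everything drawn in $R(a',b',I')$ lie in $o+\Delta(I,H-10\eta)$. All these points have depth at most $Y=y(o)+H-10\eta$. We use the band between depths $Y$ and $Y+10\eta$ to connect two empty corridors by a U-turn.

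The first corridor is $\Gamma_1=R(a',b',J_1)$. It lies strictly left of $p+\mathrm{cone}(I'')$. The second is the corridor $\Gamma_2=R(c,d,J_2)$ of $Q^-$. Since the root of $Q^-$ starts with its $b$-end, $c$ is the $b$-end of the rung $cd$. Thus the two $b$-ends $b'$ and $c$ face each other, and the $b$-path will run along the inside of the turn.

Let $L$ be the line through the entry rung of $f^*$. By Lemma 5, $\Gamma_2$ lies left of $L$, and the corridor of $Q^+$ lies right of $L$. At depths at least $Y$, the corridor $\Gamma_1$ also lies left of $L$.

**Local coordinates.** Let $\varepsilon=\sigma_0/(3N)$. By Lemma 2 there are good slopes $\theta_1\in J_1$ and $\theta_2\in J_2$ at distance at least $\varepsilon$ from the ends of these intervals. For a point $z$ put
$$Z=\frac{y(z)-Y}{\eta},\qquad X_1=\frac{\xi_{\theta_1}(z-b')}{\varepsilon\eta},\qquad X_2=-\frac{\xi_{\theta_2}(z-c)}{\varepsilon\eta}.$$
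For $g\in\{1,2\}$, the following hold in the coordinates $(X_g,Z)$.

- The corridor $\Gamma_g$ contains all points with $|X_g|\le Z$.
- Its rung has $Z\le0$. The $b$-end has $X_g=0$, and the $a$-end has $X_g<0$.
- The points of the other corridor with $Z\ge0$ have $X_g\ge Z$.

Apply the last part of Lemma 1 with $m=\sigma_0$. It gives two independent integer vectors whose coordinates in $(X_g,Z)$ have absolute value at most
$$\tau=\frac{18\lg\nu\,\sqrt{N/\sigma_0}}{\eta}=\frac{250\lg\nu}{\Lambda k^{3/2}\nu^{17/40}}.$$
Every axis-parallel square of side $1/5$ in these coordinates therefore has room $1/(10\tau)$. The light links have size less than $s<|P|$, so Section 3.2 applies to them, with
$$D\le\Lambda k^{3/2}\nu^{16/40}\lg\nu.$$
We fix $\nu_0$ so large that $\tau\le1/100$ and $1/(10\tau)\ge c_3D$ for all $\nu\ge\nu_0$. The factor $\Lambda k^{3/2}$ is at least 1, and it cancels in the second inequality. So $\nu_0$ can be chosen independently of $\Lambda$ and $k$.

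**Three cells.** In the coordinates $(X_g,Z)$, choose grid points $a_g$ and $b_g$ within $1/100$ of $(-1,6)$ and $(1,4)$, respectively, in each coordinate. Let $L_g$ be the line $a_gb_g$. It is close to the line $X_g+Z=5$. Its *near side* is the one containing the origin of these coordinates, and the other is its *far side*. Define

- $C_g$, for $g=1,2$, as the part of $\Gamma_g$ with $Z\le10$ on the near side of $L_g$;
- $C_0$ as the part of $b'+\mathrm{cone}(I')$ with $0\le Z\le10$ that is left of $L$ and on the far sides of both $L_1$ and $L_2$.

These cells are compact and convex, and they lie in $R(a',b',I')\cap(o+\Delta(I,H))$. Their interiors miss each other, the existing drawing, and the corridor of $Q^+$.

We draw $F_{i+1}$ in $C_1$ from $a'b'$ to $a_1b_1$. We draw $F_{i+2}$ in $C_0$ from $a_1b_1$ to $a_2b_2$. We draw $F_{i+3}$ in $C_2$ from $a_2b_2$ to $dc$. It remains to verify the hypotheses of Lemma 10. All squares below have side $1/5$.

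*The cell $C_1$.* The points $a',b'$ are strictly on the near side of $L_1$, and $a_1,b_1$ are interior to $\Gamma_1$. So the two rungs are opposite sides of a strictly convex quadrilateral. Both rungs run from $a$-end to $b$-end with increasing $X_1$, and the quadrilateral lies on the deeper side of the first and the shallower side of the second. Hence its cyclic order is $a',b',b_1,a_1$.

The squares centered at $(-3,7)$ and $(1.5,2.5)$ lie in $C_1$. The first square has larger $Z$ than $a_1$, while $a'$ has smaller $Z$. So within the near side of $L_1$, the ray $a_1a'$ separates this square from $b_1$. The second square has larger $X_1$ than $b_1$, while $b'$ has smaller $X_1$. So the ray $b_1b'$ separates it from $a_1$. Thus each of the two caps contains a square.

*The cell $C_2$.* The same argument applies in the coordinates $(X_2,Z)$.

*The cell $C_0$.* We use the coordinates $(X_1,Z)$. The points $a_2,b_2$ satisfy $X_1\ge Z>3.9$, so they lie strictly on the far side of $L_1$. Symmetrically, $a_1,b_1$ lie strictly on the far side of $L_2$. So the rungs are opposite sides of a strictly convex quadrilateral. Its other sides are $b_1b_2$, along which $Z$ is within $1/100$ of 4, and $a_1a_2$, along which $Z$ is within $1/100$ of 6.

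Consider the squares centered at $(2.5,3)$ and $(0,8)$. They lie in $b'+\mathrm{cone}(J_1)$ and on the far side of $L_1$. They also lie on the far side of $L_2$, because their points satisfy $X_2\ge Z\ge2.9$. So they lie in $C_0$. The first is within the $X_1$-range of $b_1b_2$ and has smaller $Z$. The second is within the $X_1$-range of $a_1a_2$ and has larger $Z$. Again each cap contains a square.

Lemma 10 now draws the three light links. Properties (i) and (ii) hold because of where the cells lie, and (iii) holds with the corridor of $Q^+$. This completes the proof of Proposition 4. □

Finally, consider any outerplane graph with $n\ge3$ vertices. We first connect its components by edges in the outer face. As long as there is a cut vertex $v$, we take edges $uv$ and $vw$ that are consecutive on the outer face and lie in different biconnected components, and we add $uw$ to close a triangle. All vertices stay on the outer face, and the original faces do not change.

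We then apply Proposition 4 with $I=[0,1]$, $N=4800n$, $a=(0,0)$, and $b=(1,0)$. The drawing has depth at most $2\Lambda kU=O(k\sqrt n)$, and its width exceeds this bound by at most 1. We delete the added edges and reflect the drawing if necessary.

**Theorem 11.** *Every outerplane graph with $n$ vertices whose inner faces have at most $k$ edges has a strictly convex drawing on an $O(k\sqrt n)\times O(k\sqrt n)$ grid.*

The area is optimal for all $3\le k\le n$, because an outerplane graph can have $\lfloor(n-2)/(k-2)\rfloor$ faces with $k$ edges, each of which needs area $\Omega(k^3)$ [1, 3].

## 4. Outer-1-planar Graphs

A graph is *outer-1-planar* if its vertices can be placed on a circle so that every edge, drawn as a chord, crosses at most one other edge. The connection with strictly convex drawings was pointed out in [3]. We spell out the reduction.

Let $ac$ and $bd$ be crossing edges, with $a,b,c,d$ in this order on the circle. Any chord that crosses a side of the quadrilateral $abcd$ also crosses $ac$ or $bd$. Hence no edge of the graph crosses such a side. It follows that the sides of two such quadrilaterals do not cross each other either.

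Add all these sides and the outer cycle, remove the crossing edges, and triangulate every face other than the quadrilaterals. The result is an outerplane graph with $k\le4$. Draw it by Theorem 11, reinsert the two diagonals of each quadrilateral, and delete the added edges. Each quadrilateral is strictly convex, so its diagonals cross each other and nothing else.

**Theorem 12.** *Every outer-1-planar graph with $n$ vertices has a straight-line drawing on an $O(\sqrt n)\times O(\sqrt n)$ grid, with all vertices on the outer face and the same pairs of crossing edges as in the given circular layout.*

## 5. A Lower Bound for Convex Drawings

We now allow straight angles and faces of any size. On a grid with few rows, a large convex face must have long horizontal sides. We show that a chain of faces attached in the middle of such a side can never turn.

For $h\ge1$, define $G_h$ as follows. Start with a central face that has three *attachment* edges, separated by paths of $h$ edges. To each attachment edge glue a *leg*, which is a chain of $h$ faces. Each face of a leg consists of an entry edge, a path of $h$ edges, an exit edge, and another path of $h$ edges. The exit edge of one face is the entry edge of the next. The graph has $6h^2+3h+3$ vertices.

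**Lemma 13.** *Every convex drawing of $G_h$ spans more than $h$ rows and more than $h$ columns.*

PROOF. By symmetry it suffices to consider rows. Suppose that there are at most $h$. The non-horizontal edges of any face form two paths, each with at most $h-1$ edges. Call an edge *flat* in a face if it and both its neighbors on that face are horizontal. The edges that are not flat are covered by two paths of at most $h+1$ edges each. In the central face, such a path contains at most one attachment edge. So some attachment edge is flat, and we may assume that it lies on the bottom side of the central face.

Suppose that the entry edge $e$ of a face $f$ in the corresponding leg is flat on the bottom side of the preceding face. Then $f$ lies below $e$. Its top side consists of $e$ alone, since a further edge on that side would overlap a neighbor of $e$ in the preceding face. The two non-horizontal paths of $f$ therefore start at the ends of $e$. Each has at most $h-1$ edges, so the exit edge of $f$ and both its neighbors lie on the bottom side of $f$. Thus the exit edge is flat and lies on a lower row than $e$.

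By induction the leg spans at least $h+1$ rows, a contradiction. □

For $n\ge25$, take $h=\lfloor\sqrt n/5\rfloor$. Then $G_h$ has at most $12h^2<n/2$ vertices. Attach one more face to an outer edge of $G_h$, using all remaining vertices. This face has more than $n/2$ edges, each of length at least 1. A convex polygon is no longer than the boundary of its bounding box, so one side of the grid has length at least $n/8$. By Lemma 13, the other side has more than $\sqrt n/5$ grid lines.

**Theorem 14.** *For every $n\ge25$ there is an outerplane graph with $n$ vertices for which every convex grid drawing has area at least $n^{3/2}/40$.*

Together with the $O(n^{3/2})$ upper bound of [3], this shows that the worst-case area of convex drawings is $\Theta(n^{3/2})$.

## 6. Conclusions and Open Problems

We have shown that outerplane graphs need area $\Theta(nk^2)$ for strictly convex drawings and $\Theta(n^{3/2})$ for convex drawings, and that outer-1-planar graphs can be drawn in linear area. The constant in Theorem 11 is very large, and we have not analyzed the running time of the construction. A practical version would be of interest.

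Two finer questions remain. First, every strictly convex drawing has area $\Omega(n+\sum_f|f|^3)$, where $|f|$ is the number of edges of face $f$. Can this bound be attained for every outerplane graph? Second, what is the area of convex drawings as a function of both $n$ and $k$?
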